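\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eF}{\varepsilon_{\rm F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of segregation in the Falicov-Kimball model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Freericks, Lieb and Ueltschi proved that the ground state energy of free
fermions, confined to a finite set $\Lambda\subset\bbZ^d$ by a strong
potential, exceeds its bulk value by an amount comparable to the boundary of
$\Lambda$. This is why the two species of the Falicov-Kimball model segregate
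away from half-filling.

We give a short, self-contained proof of their theorem. The difficult part is
the lower bound. We obtain it by writing an eigenvalue sum as an integral over
two momenta and applying $2|zw|\le|z|^2+|w|^2$. One argument covers all
dimensions, densities and domains, and the boundary coefficient is an explicit
integral. In two dimensions and at density $1/2$ it equals
$(4-\pi)/(16\pi^2)\approx0.0054$, where the earlier explicit value was
$10^{-13}$.

\vspace{1mm}
\noindent
{\it Keywords:} Falicov-Kimball model, segregation, Berezin-Li-Yau inequality.

\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82B10, 82B20, 82B26.
}
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The Falicov-Kimball model}

In the model of Falicov and Kimball \cite{FK}, spinless electrons hop on
$\bbZ^d$ among immobile classical particles, and an electron pays an energy $U$
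for sharing a site with one of them. The electrons do not interact with each
other, so a one-particle operator determines their energy. Let $\Lambda$ be the
finite set of sites that are free of classical particles, $P$ the projection of
$\ell^2(\bbZ^d)$ onto $\ell^2(\Lambda)$, and $Q=1-P$. The operator is
\begin{equation}
h_\Lambda^U=h+UQ,\qquad
[h\varphi](x)=2d\,\varphi(x)-\sum_{y:\,|y-x|=1}\varphi(y).
\end{equation}
The ground state energy of $N\le|\Lambda|$ electrons is
\begin{equation}
E^U_{\Lambda,N}=\inf\sum_{i=1}^N(\psi_i,h_\Lambda^U\psi_i),
\end{equation}
with the infimum over orthonormal $\psi_1,\dots,\psi_N\in\ell^2(\bbZ^d)$. For
$U=\infty$ the $\psi_i$ are required to vanish outside $\Lambda$. One asks
which sets $\Lambda$ of a given size make this energy small.

When both species have density $1/2$, Kennedy and Lieb \cite{KL} showed that the
classical particles form a chessboard. Away from half-filling, Freericks and
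Falicov \cite{FF} conjectured that a strong repulsion drives the two species
into separate regions. Lemberger \cite{Lem} proved this for $d=1$, and
Freericks, Lieb and Ueltschi \cite{FLU} proved it in every dimension. A review
can be found in \cite{GU}.

\subsection{Away from half-filling}

Throughout, momenta range over $[-\pi,\pi]^d$, and $\dd k$ denotes Lebesgue
measure {\it divided by} $(2\pi)^d$. Let
$\varepsilon_k=2d-2\sum_{i=1}^d\cos k_i$. The Fermi level $\eF(n)\in[0,4d]$ and
the bulk energy $e(n)$ at density $n\in[0,1]$ are given by
\begin{equation}
n=\int_{\varepsilon_k<\eF(n)}\dd k,\qquad
e(n)=\int_{\varepsilon_k<\eF(n)}\varepsilon_k\dd k.
\end{equation}
Let $\partial\Lambda$ be the set of sites of $\Lambda$ with a neighbor outside
$\Lambda$, and let $B(\Lambda)$ be the number of bonds that join $\Lambda$ to
its complement. Then
\begin{equation}
\label{sitesbonds}
|\partial\Lambda|\le B(\Lambda)\le2d\,|\partial\Lambda|.
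\end{equation}
We set $n=N/|\Lambda|$, and we write $|S_d|$ for the volume of the unit ball of
$\bbR^d$. Our purpose is to reprove the main theorem of \cite{FLU}.

\begin{theorem}[Freericks, Lieb, Ueltschi]
\label{thmFLU}
There exist a function $\alpha(n)=\alpha(1-n)$, strictly positive for $0<n<1$,
and a function $\gamma(U)$, $U>4d$, with $\lim_{U\to\infty}U\gamma(U)=8d^2$,
such that every finite $\Lambda$ satisfies
$$
\bigl(2dn-e(n)\bigr)|\partial\Lambda|\ \ge\ E^U_{\Lambda,N}-|\Lambda|e(n)\ \ge\
\bigl(\alpha(n)-\gamma(U)\bigr)|\partial\Lambda|.
$$
For $n\le|S_d|/(4\pi)^d$ one may take
\begin{equation}
\label{alphaFLU}
\alpha(n)=\frac{2^{d-3}}{\pi^dd^3|S_d|^{2/d}}\,n^{1+\frac2d}.
\end{equation}
\end{theorem}

The range $U>4d$ is the one in which $\gamma$ is defined in
\cite[Proposition 4.1]{FLU}. When $\alpha(n)>\gamma(U)$, a set that minimizes
the energy has a boundary within a constant factor of the smallest possible
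one. This is the meaning of segregation.

The bulk term in the lower bound goes back, in the continuum, to Berezin
\cite{Ber} and to Li and Yau \cite{LY}. The boundary term is the hard part. In
\cite{FLU} it comes from the overlap of the eigenfunctions with a
momentum-dependent vector supported on $\partial\Lambda$. Controlling that
overlap takes five lemmas, which involve separate density regimes, a
classification of the local shapes of the boundary, and gradient estimates near
the Fermi surface. Goldbaum \cite{Gol} shortened this approach. He gave the
details for $d=2$ and $n=\frac12$, with coefficient $10^{-13}$, and a sketch
for other densities.

The proof below does not examine the shape of the boundary at all. It yields a
sharper statement, formulated with bonds as in \cite{GU}. For $\mu\in\bbR$ and
with $t_+=\max(t,0)$, define
\begin{equation}
\label{defkappa}
\kappa(\mu)=\frac1{32d}\int\bigl(2|\cos k_1|-|Y_k|\bigr)_+\dd k,
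\qquad
Y_k=2d-\mu-2\sum_{i=2}^d\cos k_i.
\end{equation}

\begin{theorem}
\label{thmmain}
Let $\Lambda$ be finite and nonempty, $0\le N\le|\Lambda|$, $\mu=\eF(n)$, and
$\mu<U\le\infty$. Then
$$
\frac{2dn-e(n)}{2d}\,B(\Lambda)\ \ge\ E^U_{\Lambda,N}-|\Lambda|e(n)\ \ge\
\Bigl(\kappa(\mu)-\frac1{U-\mu}\Bigr)B(\Lambda).
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmFLU} from Theorem \ref{thmmain}]
The mean of $\varepsilon_k$ over a sublevel set is at most its overall mean
$2d$, so $2dn-e(n)\ge0$. By \eqref{sitesbonds} and $\mu\le4d$, both
inequalities of Theorem \ref{thmFLU} hold with $\alpha(n)=\kappa(\eF(n))$ and
$\gamma(U)=2d/(U-4d)$. They then also hold with the larger function
$\gamma(U)=8d^2/(U-4d)$, which has the stated limit. Lemma \ref{lemkappa} checks
that $\kappa(\eF(n))$ is positive, symmetric, and at least \eqref{alphaFLU} for
$n\le|S_d|/(4\pi)^d$. We may therefore lower $\alpha$ to \eqref{alphaFLU} on
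that interval, and symmetrically near $n=1$.
\end{proof}

Section \ref{secbasic} collects three Fourier identities. Section \ref{seclb}
derives the boundary term from them, and it is the new part of the paper.
Sections \ref{secfinU} and \ref{secub} complete the lower and upper bounds of
Theorem \ref{thmmain} by standard devices. No result of the papers cited is
used in the proofs.

\section{The Dirichlet Laplacian in momentum space}
\label{secbasic}

\subsection{Three identities}

Let $h_\Lambda$ be the operator $PhP$ on $\ell^2(\Lambda)$. Denote its
eigenvalues by $e_1\le\dots\le e_{|\Lambda|}$, and choose orthonormal
eigenvectors $\varphi_j$, extended by zero to $\bbZ^d$. The Fourier transform
$\hat\varphi(k)=\sum_x\varphi(x){\rm e}^{\ii kx}$ is unitary and turns $h$ into
multiplication by $\varepsilon_k$. Hence
\begin{equation}
\label{ortho}
\int\overline{\hat\varphi_i(k)}\,\hat\varphi_j(k)\dd k=\delta_{ij},\qquad
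\int\varepsilon_k\,\overline{\hat\varphi_i(k)}\,\hat\varphi_j(k)\dd k
=e_j\delta_{ij}.
\end{equation}
Let $\chi$ be the characteristic function of $\Lambda$. Since the $\varphi_j$
form a basis of $\ell^2(\Lambda)$,
\begin{equation}
\label{complete}
\sum_j\hat\varphi_j(k)\,\overline{\hat\varphi_j(k')}=\hat\chi(k-k'),
\qquad\text{in particular}\quad\sum_j|\hat\varphi_j(k)|^2=|\Lambda|.
\end{equation}
For $x\in\Lambda$, the number $[h\chi](x)$ counts the neighbors of $x$ outside
$\Lambda$. Thus
\begin{equation}
\label{geometry}
\int|\hat\chi(q)|^2\dd q=|\Lambda|,\qquad
\int\varepsilon_q\,|\hat\chi(q)|^2\dd q=(\chi,h\chi)=B(\Lambda).
\end{equation}

\subsection{The bulk term}

By \eqref{ortho} we have
$|e_j-\mu|\le\int|\varepsilon_k-\mu|\,|\hat\varphi_j(k)|^2\dd k$. Summing over
$j$ gives the lattice form of the Berezin-Li-Yau inequality,
\begin{equation}
\label{BLY}
\sum_j|e_j-\mu|\le|\Lambda|\int|\varepsilon_k-\mu|\dd k.
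\end{equation}
This uses \eqref{complete} only on the diagonal $k=k'$, which records nothing
about $\Lambda$ except its volume. The boundary is visible off the diagonal,
through \eqref{geometry}.

The kernel $|\hat\chi(k-k')|^2$ is familiar from Landau's computation of the
trace of the square of a concentration operator \cite{Lan}, and Wang and Xie
\cite{WX} have recently used that trace to improve the Li-Yau inequality in the
continuum. Other improvements rest on uncertainty principles \cite{FLP}. We
have not found the inequality of Lemma \ref{lemtwo} below in the literature.

\section{Lower bound with the boundary term}
\label{seclb}

Let $p(\mu)=\int(\mu-\varepsilon_k)_+\dd k$ be the pressure of free electrons.

\begin{proposition}
\label{proplb}
For every finite $\Lambda$ and every $\mu\in\bbR$,
$$
\sum_j(\mu-e_j)_+\le|\Lambda|\,p(\mu)-\kappa(\mu)B(\Lambda).
$$
\end{proposition}

The idea is that the average of two shifted copies of $\varepsilon_k$ is again a
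nearest-neighbor dispersion relation, but with weaker hopping. For
$r\in\bbR^d$, we therefore introduce
\begin{equation}
\Phi(r)=\int\Bigl|2d-\mu-2\sum_{i=1}^dr_i\cos k_i\Bigr|\dd k.
\end{equation}
With $\one=(1,\dots,1)$, the right side of \eqref{BLY} is
$|\Lambda|\Phi(\one)$. For $q\in[-\pi,\pi]^d$ we put
$r(q)=(\cos\frac{q_1}2,\dots,\cos\frac{q_d}2)\in[0,1]^d$.

\begin{lemma}
\label{lemtwo}
We have
$$
\sum_j|e_j-\mu|\le\tfrac12|\Lambda|\,\Phi(\one)
+\tfrac12\int\Phi(r(q))\,|\hat\chi(q)|^2\dd q.
$$
\end{lemma}

\begin{proof}
Choose signs $s_j=\pm1$ with $s_j(e_j-\mu)=|e_j-\mu|$, and insert them in the
sum \eqref{complete}:
$$
\sigma(k,k')=\sum_js_j\,\hat\varphi_j(k)\,\overline{\hat\varphi_j(k')}.
$$
By \eqref{ortho} and \eqref{complete},
\begin{equation}
\label{marginal}
\int|\sigma(k,k')|^2\dd k'=\int|\sigma(k,k')|^2\dd k=|\Lambda|.
\end{equation}
Let $a_k=\varepsilon_k-\mu$. Expanding $\hat\chi(k-k')$ with \eqref{complete}
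and using \eqref{ortho}, we find
$$
\iint a_k\,\sigma(k,k')\,\overline{\hat\chi(k-k')}\dd k\dd k'
=\sum_{i,j}s_j\int a_k\,\overline{\hat\varphi_i}\,\hat\varphi_j\dd k
\int\overline{\hat\varphi_j}\,\hat\varphi_i\dd k'
=\sum_j|e_j-\mu|.
$$
The result is the same with $a_{k'}$ in place of $a_k$. We average the two
identities and use $2|zw|\le|z|^2+|w|^2$:
\begin{equation}
\label{key}
\sum_j|e_j-\mu|\le\frac12\iint\Bigl|\frac{a_k+a_{k'}}2\Bigr|\,
\Bigl(|\sigma(k,k')|^2+|\hat\chi(k-k')|^2\Bigr)\dd k\dd k'.
\end{equation}

In the term with $\sigma$ we bound $|a_k+a_{k'}|\le|a_k|+|a_{k'}|$. By
\eqref{marginal}, this term contributes at most $\frac12|\Lambda|\Phi(\one)$.
In the term with $\hat\chi$ we substitute $k=k'+q$, all functions being
$2\pi$-periodic. Then
$$
\frac{a_{k'+q}+a_{k'}}2
=2d-\mu-2\sum_{i=1}^d\cos\frac{q_i}2\,\cos\Bigl(k_i'+\frac{q_i}2\Bigr),
$$
and the integral over $k'$ of the absolute value of this expression is
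$\Phi(r(q))$.
\end{proof}

Next we show that weaker hopping lowers $\Phi$ by a definite amount.

\begin{lemma}
\label{lemPhi}
For all $q\in[-\pi,\pi]^d$, we have
$\Phi(r(q))\le\Phi(\one)-4\kappa(\mu)\,\varepsilon_q$.
\end{lemma}

\begin{proof}
The function $\Phi$ is convex. It is even in each $r_i$, as one sees by
shifting $k_i$ by $\pi$. It is therefore nondecreasing in each $r_i\ge0$, and
for $r\in[0,1]^d$,
$$
\Phi(r)\le\Phi(r_1,1,\dots,1)\le r_1\Phi(\one)+(1-r_1)\,\Phi(0,1,\dots,1).
$$
Evenness in $r_1$ and the identity $\frac12|y-c|+\frac12|y+c|=\max(|y|,|c|)$
give
\begin{equation}
\label{gap}
\Phi(\one)-\Phi(0,1,\dots,1)
=\int\bigl[\max(|Y_k|,2|\cos k_1|)-|Y_k|\bigr]\dd k=32d\,\kappa(\mu).
\end{equation}
So $\Phi(r)\le\Phi(\one)-32d\,\kappa(\mu)(1-r_1)$. Since $\Phi$ is invariant
under permutations, the same holds with any $r_i$ in place of $r_1$. Averaging
over $i$,
$$
\Phi(r)\le\Phi(\one)-32\,\kappa(\mu)\sum_{i=1}^d(1-r_i).
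$$
It remains to note that
$1-\cos\frac{q_i}2\ge\frac12\sin^2\frac{q_i}2=\frac18(2-2\cos q_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplb}]
The two lemmas and \eqref{geometry} give
$$
\sum_j|\mu-e_j|\le|\Lambda|\int|\mu-\varepsilon_k|\dd k
-2\kappa(\mu)B(\Lambda).
$$
The diagonal entries of $h_\Lambda$ equal $2d$, so
$\sum_j(\mu-e_j)=|\Lambda|\int(\mu-\varepsilon_k)\dd k$. Add the two relations
and use $|t|+t=2t_+$.
\end{proof}

\section{Finite repulsion}
\label{secfinU}

To pass to finite $U$ we complete a square, as in the usual Schur complement
bound.

\begin{proposition}
\label{propfinU}
If $\mu<U\le\infty$, then
$$
E^U_{\Lambda,N}\ge\mu N-\sum_j(\mu-e_j)_+-\frac{B(\Lambda)}{U-\mu}.
$$
\end{proposition}

\begin{proof}
Since $E^\infty_{\Lambda,N}\ge E^U_{\Lambda,N}$, it suffices to treat finite
$U$. For $\psi\in\ell^2(\bbZ^d)$, let $u=P\psi$ and $v=Q\psi$. Using
$(v,hv)\ge0$, we have
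\begin{align*}
(\psi,(h^U_\Lambda-\mu)\psi)
&\ge(u,(h_\Lambda-\mu)u)+2\,{\rm Re}\,(v,Qhu)+(U-\mu)\|v\|^2\\
&\ge(u,(h_\Lambda-\mu)u)-\frac{\|Qhu\|^2}{U-\mu}.
\end{align*}
Hence $h^U_\Lambda-\mu\ge-K$, where
$$
K=P(\mu-h_\Lambda)_+P+\frac{PhQhP}{U-\mu}
$$
is nonnegative and of finite rank. Any orthonormal family then satisfies
$\sum_{i=1}^N(\psi_i,h_\Lambda^U\psi_i)\ge\mu N-\Tr K$. Finally,
$\Tr PhQhP=\sum_{x\in\Lambda,\,y\notin\Lambda}|h_{xy}|^2=B(\Lambda)$.
\end{proof}

For $\mu=\eF(n)$ we have $\mu N-|\Lambda|p(\mu)=|\Lambda|e(n)$. Propositions
\ref{proplb} and \ref{propfinU} thus prove the lower bound of Theorem
\ref{thmmain}.

\section{Upper bound}
\label{secub}

As a trial state we take the Fermi sea of $\bbZ^d$, restricted to $\Lambda$.
Averaging over plane waves in this way is Kr\"oger's idea \cite{Kro}, and
Harrell and Stubbe \cite{HS} applied it to subgraphs of the lattice.

\begin{proposition}
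For all $U\le\infty$,
$$
E^U_{\Lambda,N}\le|\Lambda|e(n)+\frac{2dn-e(n)}{2d}\,B(\Lambda).
$$
\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projection of $h$ onto energies below $\eF(n)$, so
that
$$
\Pi_{xy}=\int_{\varepsilon_k<\eF(n)}{\rm e}^{-\ii k(x-y)}\dd k.
$$
Then $\Pi_{xx}=n$. By lattice symmetry, $\Pi_{xy}$ takes a single value $g$ on
pairs of neighbors, and $e(n)=(h\Pi)_{xx}=2dn-2dg$.

The weights $w_j=(\varphi_j,\Pi\varphi_j)$ lie in $[0,1]$, and their sum is
$\Tr P\Pi P=N$. There are $2d|\Lambda|-B(\Lambda)$ ordered pairs of neighbors
in $\Lambda$. Therefore
\begin{align*}
E^U_{\Lambda,N}\le\sum_{j=1}^Ne_j\le\sum_jw_je_j
&=\sum_{x,y\in\Lambda}h_{xy}\Pi_{yx}\\
&=2dn|\Lambda|-g\bigl(2d|\Lambda|-B(\Lambda)\bigr)
=|\Lambda|e(n)+gB(\Lambda).\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{thmmain}.

\section{Conclusion}

Although the argument is elementary, its constants are of reasonable size. For
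$d=2$ and $n=\frac12$ we have $\mu=4$, $\Phi(1,1)=16/\pi^2$ and
$\Phi(0,1)=4/\pi$. By \eqref{gap}, $\kappa=(4-\pi)/(16\pi^2)$, so the lower
bound of Theorem \ref{thmmain} is positive as soon as $U\ge188$. In any
dimension and for $0<\mu\le2$, we have $\kappa(\mu)=p(\mu)/(16d)$ by
\eqref{lowmu} below. A single site shows that no coefficient larger than
$p(\mu)/(2d)$ is possible in Proposition \ref{proplb}. In this range the
proposition is thus optimal up to a factor $8$.

Proposition \ref{proplb} also gives a bound at positive electronic temperature.
With $w_\beta(s)=\beta/(4\cosh^2\frac{\beta s}2)$, one has
$$
\frac1\beta\log\bigl(1+{\rm e}^{-\beta(t-\mu)}\bigr)
=\int_\bbR(s-t)_+\,w_\beta(s-\mu)\dd s.
$$
So for $U=\infty$ the electronic free energy in $\Lambda$ exceeds its bulk
value by at least $B(\Lambda)\int_\bbR\kappa(s)w_\beta(s-\mu)\dd s$. The
integral is positive and tends to $\kappa(\mu)$ as $\beta\to\infty$, which
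recovers \cite[Proposition 6.1]{FLU}. We do not treat the other
positive-temperature results of that paper, nor the first-order phase
transition conjectured there.

\appendix
\section{The coefficient $\kappa$}

Here are the elementary properties of \eqref{defkappa} that were quoted in the
introduction.

\begin{lemma}
\label{lemkappa}
\hfill
\begin{itemize}
\item[(a)] $\kappa(\eF(n))=\kappa(\eF(1-n))>0$ for $0<n<1$.
\item[(b)] If $n\le|S_d|/(4\pi)^d$, then
$$
\kappa(\eF(n))\ge\frac{2^{d+1}}{\pi^d\,d(d+2)\,|S_d|^{2/d}}\,n^{1+\frac2d},
$$
which is at least the right side of \eqref{alphaFLU}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=\eF(n)$.

(a) We have $0<\mu<4d$, so the range $[2-\mu,\,4d-2-\mu]$ of $Y_k$ meets
$(-2,2)$. The continuous, nonnegative integrand in \eqref{defkappa} is then
positive at some point with $k_1=0$, and $\kappa(\mu)>0$. The shift
$k\mapsto k+(\pi,\dots,\pi)$ shows that $\eF(1-n)=4d-\mu$ and that
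$\kappa(4d-\mu)=\kappa(\mu)$.

(b) We use $\frac4{\pi^2}|k|^2\le\varepsilon_k\le|k|^2$. The ball $|k|<\frac12$
has measure $|S_d|/(4\pi)^d\ge n$, so $\mu\le\frac14$. Whenever $\mu\le2$ we
have $Y_k\ge0$, hence
$\Phi(0,1,\dots,1)=2d-\mu=\int(\varepsilon_k-\mu)\dd k$. Then \eqref{gap}
becomes
\begin{equation}
\label{lowmu}
\kappa(\mu)=\frac{p(\mu)}{16d}.
\end{equation}
The upper bound on $\varepsilon_k$ gives
$$
p(\mu)\ge\int(\mu-|k|^2)_+\dd k
=\frac{2\,|S_d|}{(d+2)(2\pi)^d}\,\mu^{1+\frac d2}.
$$
The lower bound on $\varepsilon_k$ places the Fermi sea in the ball of radius
$\frac\pi2\sqrt\mu$. So $n\le|S_d|(\sqrt\mu/4)^d$, that is,
$\mu\ge16\,(n/|S_d|)^{2/d}$. Inserting these two estimates in \eqref{lowmu}
gives the stated bound. Its ratio to \eqref{alphaFLU} is $16d^2/(d+2)>1$.
\end{proof}

\end{document}
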